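\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\po}{\partial\Omega}
\newcommand{\Wo}{\mathring W_2^2(\Omega)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{A short proof of the Hessian bound for biharmonic functions in
convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mayboroda and Maz'ya that
variational solutions of the biharmonic Dirichlet problem in a convex
domain have bounded second derivatives. A test function built from
dilations of the solution replaces the Rellich identity, and the argument
runs directly in the energy space of the given domain.
\end{abstract}

\section{Introduction}

A convex domain has a supporting half-space at each boundary point. For the
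Laplacian this provides a barrier, and a bound for the gradient follows from
the maximum principle. No such comparison is available for the bilaplacian.
The corresponding bound for the second derivatives was proved in all
dimensions by S.\,Mayboroda and V.\,Maz'ya \cite{MM}. Here we give a shorter
and more elementary proof of their theorem.

Let $\Omega$ be a domain in $\RR^n$, $n\geq 2$, and let $\Wo$ be the closure
of $C_0^\infty(\Omega)$ in the Sobolev space $W_2^2(\RR^n)$. Its elements
vanish outside $\Omega$, and we may take all functions to be real. The
Dirichlet problem in question is
\begin{equation}\label{problem}
\Delta^2u=f\ \text{ in }\Omega,\qquad f\in C_0^\infty(\Omega),\qquad u\in\Wo.
\end{equation}
We write $B_a(Q)=\{x:|x-Q|<a\}$ and $C_{a,b}(Q)=\{x:a\leq|x-Q|\leq b\}$, and
omit $Q$ when it is the origin $O$. Throughout, $C$ and $C_0$ are positive
constants that depend only on $n$.

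\begin{theorem}[\cite{MM}]\label{main}
Let $\Omega\subset\RR^n$ be a convex domain with $O\in\po$, and let
$0<R<\operatorname{diam}(\Omega)/10$. If $u$ solves \eqref{problem} and $f$
vanishes in $B_{10R}$, then for all $x\in B_{R/5}\cap\Omega$
\begin{equation}\label{bound}
|\nabla^2u(x)|\leq\frac{C}{R^2}
\left(\frac{1}{|C_{R/2,5R}\cap\Omega|}
\int_{C_{R/2,5R}\cap\Omega}u^2\,dx\right)^{1/2}.
\end{equation}
Consequently, $|\nabla^2u|\in L^\infty(\Omega)$ for every solution of
\eqref{problem}.
\end{theorem}

The planar case is due to V.\,Kozlov and V.\,Maz'ya \cite{KM}. The method of
testing the biharmonic equation with a weighted multiple of the solution
goes back to Maz'ya \cite{M}. Z.\,Shen \cite{Shen} added a weighted Rellich
identity, in which the multiplier contains $x\cdot\nabla u$ and convexity
gives the boundary integral a sign. He obtained boundary decay of every
order less than two. Theorem~\ref{main} reaches the endpoint, and J.\,Kilty
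and Z.\,Shen \cite{KS} used it to solve the $L^p$ Dirichlet and regularity
problems in convex domains for $1<p<\infty$. The theorem does not extend to
Lipschitz domains, as reentrant corners show \cite{KMR}. Further references
can be found in the survey \cite{BM}.

The proof in \cite{MM} combines two integral identities with a general
radial weight, one of them of Rellich type. The weight is the fundamental
solution of a fourth order ordinary differential operator, and the signs of
several combinations of its derivatives have to be checked. The Rellich
identity is applied to solutions in $C^4(\overline\Omega)$, so the proof
also needs boundary regularity theory and an exhaustion by smooth convex
domains.

These steps can all be avoided. Put $r=|x|$, $v=r^{-2}u$ and
$w=(r^n+\rho^n)^{-1}$. We use two test functions of the form $r^2V$, where
\[
V=wv\qquad\text{and}\qquad \partial_rV=w\,\partial_rv,
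\]
respectively. The second equation is integrated inward from infinity. The
resulting test function is a superposition of dilations of weighted
multiples of $u$, and it belongs to $\Wo$ by convexity. Therefore every
computation can be made for $u\in C_0^\infty(\Omega)$, and no boundary
integral appears. The signs come from the product rule for a second order
operator (Lemma~\ref{product}).

The second test function and its positivity (Lemma~\ref{second}) are, to our
knowledge, new, although radial integrals of this kind are familiar from
Almansi's decomposition \cite{Al}. From \cite{MM} we keep the substitution
$v=r^{-2}u$, the plan of controlling radial derivatives by a second test
function, the two inequalities of Lemma~\ref{sphere}, and the final cut-off
argument. No result of \cite{MM} is assumed. Apart from the spectrum of the
sphere, we quote only classical interior regularity \cite{ADN}: solutions of
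\eqref{problem} are smooth in $\Omega$, and
\begin{equation}\label{interior}
|\nabla^2u(x)|^2\leq C a^{-n-4}\,\|u\|_{L^2(B_a(x))}^2
\qquad\text{if }\ \Delta^2u=0\ \text{ in }B_a(x).
\end{equation}

\section{Global estimates: the first test function}

Let $r=|x|$, $\omega=x/|x|$, $\RR^n_+=\{x_n>0\}$, and let $\delta_\omega$ be
the Laplace--Beltrami operator on $S^{n-1}$. Integrals with no domain
indicated are taken over $\RR^n$ with respect to $dx$. We use the commuting
operators
\[
D=r\partial_r,\qquad N=D(D+n),\qquad
A=-\delta_\omega-(n-2),\qquad P=\delta_\omega^2+2n\delta_\omega .
\]
The formal adjoint of $D$ in $L^2(\RR^n)$ is $-(D+n)$, so $N$ is formally
symmetric. Since $\Delta=r^{-2}(D^2+(n-2)D+\delta_\omega)$, the operator
$M=N+n+\delta_\omega$ satisfies
\[
\Delta v=r^{-2}\bigl(M-(2D+n)\bigr)v,\qquad
\Delta(r^2v)=\bigl(M+(2D+n)\bigr)v.
\]
As $(2D+n)^2=4N+n^2$, it follows that
\begin{equation}\label{L}
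\Delta^2(r^2v)=r^{-2}Lv,\qquad L=M^2-4N-n^2=N^2-2AN+P.
\end{equation}

We begin with the angular operators.

\begin{lemma}\label{sphere}
If $\psi\in C^\infty(S^{n-1})$ vanishes for $\omega_n\leq0$, then
\[
\int_{S^{n-1}}\psi\,A\psi\,d\omega\geq\int_{S^{n-1}}\psi^2\,d\omega,
\qquad
\int_{S^{n-1}}\psi\,P\psi\,d\omega\geq0.
\]
\end{lemma}

\begin{proof}
The functions $\psi(\omega)$ and $\psi(-\omega)$ live on opposite
hemispheres, so replacing $\psi$ by $\psi(\omega)\pm\psi(-\omega)$ doubles
each of the three integrals. It is thus enough to prove the first inequality
for odd functions and the second for even ones. On spherical harmonics of
degree $k$ we have $-\delta_\omega=\lambda_k=k(k+n-2)$. For odd $k$,
$\lambda_k\geq n-1$, and so $A\geq1$. For even $k$, either $\lambda_k=0$ or
$\lambda_k\geq2n$, and so $P=\lambda_k(\lambda_k-2n)\geq0$.
\end{proof}

Now fix $\rho>0$ and set
\[
w=\frac1{r^n+\rho^n},\qquad \mu=\frac{n^2\rho^nr^n}{(r^n+\rho^n)^3}.
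\]
Then $Dw=-nr^nw^2$ and $(D+n)w=n\rho^nw^2$. Hence
\begin{equation}\label{weight}
Nw=-2\mu,\qquad 0\leq\mu\leq n^2w,\qquad |Dw|\leq nw.
\end{equation}

\begin{lemma}\label{product}
Let $E$ be $A$, $P$ or the identity. Suppose that $z\in C^\infty(\RR^n)$
vanishes near $O$ and, for large $r$, is zero or homogeneous of degree $-n$.
Then
\[
-\int w\,(Nz)(Ez)=\int w\,(Dz)(EDz)+\int\mu\,z\,Ez .
\]
\end{lemma}

\begin{proof}
Let $F(r)=\int_{S^{n-1}}z\,Ez\,d\omega$. Since $E$ is symmetric on the
sphere and commutes with $D$, the product rule gives
\[
NF=2\int_{S^{n-1}}\bigl((Nz)(Ez)+(Dz)(EDz)\bigr)\,d\omega .
\]
Integrate this against $w\,r^{n-1}dr$, move $N$ from $F$ to $w$, and use
$Nw=-2\mu$. There are no endpoint terms, because $F=0$ near $0$ and $F$ is a
multiple of $r^{-2n}$ for large $r$.
\end{proof}

Testing with $wu$ now bounds $v=r^{-2}u$ at the scale $\rho$, up to the
radial energy
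\[
J(v)=\int w\,\bigl((D^2v)^2+(Dv)^2\bigr).
\]

\begin{lemma}\label{first}
Let $u\in C_0^\infty(\RR^n_+)$ and $v=r^{-2}u$. Then
\[
\int\mu\,v^2\leq\int(\Delta^2u)\,wu+C_0\,J(v).
\]
\end{lemma}

\begin{proof}
By \eqref{L},
\[
\int(\Delta^2u)\,wu=\int (Nv)\,N(wv)-2\int w\,(Nv)(Av)+\int w\,v\,Pv .
\]
By Lemmas \ref{product} and \ref{sphere}, the second term on the right,
taken with its sign, is at least $2\int\mu v^2$. The third is nonnegative by
Lemma~\ref{sphere}. For the first, the product rule and \eqref{weight} give
\begin{align*}
(Nv)\,N(wv)&=w(Nv)^2+2(Dw)(Dv)(Nv)-2\mu\,v\,Nv\\
&\geq-\mu v^2-C_0\,w\bigl((D^2v)^2+(Dv)^2\bigr),
\end{align*}
where we used $2v\,Nv\leq v^2+(Nv)^2$ and $Nv=D^2v+nDv$. Adding the three
bounds proves the lemma.
\end{proof}

\section{Global estimates: the second test function}

To control $J(v)$ we test with
\begin{equation}\label{T}
Tu(x)=(wu)(x)+\int_1^\infty(u\,Dw)(\lambda x)\,\frac{d\lambda}{\lambda^3}.
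\end{equation}

\begin{lemma}\label{second}
Let $u\in C_0^\infty(\RR^n_+)$ and $v=r^{-2}u$. Then
\[
J(v)\leq\int(\Delta^2u)\,Tu .
\]
\end{lemma}

\begin{proof}
Put $q=Dv$ and $V=r^{-2}Tu$. Then
\[
V(r\omega)=(wv)(r\omega)+\int_r^\infty(v\,Dw)(t\omega)\,\frac{dt}{t},
\]
so $DV=wq$, and $V=0$ for large $r$. Next, let
\[
y(r\omega)=r^{-n}\int_0^r v(t\omega)\,t^{n-1}\,dt .
\]
This function is smooth, vanishes near $O$ and outside $\RR^n_+$, and is
homogeneous of degree $-n$ for large $r$. It satisfies $(D+n)y=v$, and hence
$Ny=q$. By \eqref{L},
\[
Lv=(D+n)Ly,\qquad Ly=Nq-2Aq+Py.
\]
The product $V\,Ly$ has compact support in $\RR^n\setminus\{O\}$, so one
integration by parts yields
\begin{align*}
\int(\Delta^2u)\,Tu=\int (Lv)\,V&=-\int (Ly)\,wq\\
&=-\int w\,(Nq)\,q+2\int w\,q\,Aq-\int w\,(Ny)(Py).
\end{align*}
Apply Lemma~\ref{product} to the first and third terms. The right-hand side
becomes
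\[
\int\bigl(w(Dq)^2+\mu q^2\bigr)+2\int w\,q\,Aq
+\int\bigl(w\,(Dy)(PDy)+\mu\,y\,Py\bigr).
\]
By Lemma~\ref{sphere}, applied to $q$, $Dy$ and $y$ on each sphere, this is
at least $\int w(Dq)^2+2\int wq^2\geq J(v)$.
\end{proof}

We next check that both test functions are admissible. Let
$G=\{x:|x|>2\}$.

\begin{lemma}\label{admissible}
Let $\Omega$ be a convex domain with $O\in\po$. For each $\rho>0$, the maps
$u\mapsto wu$ and $u\mapsto Tu$ are bounded operators on $\Wo$. Moreover,
uniformly in $\rho$,
\begin{equation}\label{outer}
\|wu\|_{W_2^2(G)}+\|Tu\|_{W_2^2(G)}\leq C\,\|u\|_{W_2^2(G)}.
\end{equation}
\end{lemma}

\begin{proof}
The functions $w$ and $Dw$ are smooth in $\Omega$ and bounded together with
their first and second derivatives. Hence multiplication by either is
bounded on $\Wo$. On $G$ the bounds do not depend on $\rho$, because
$|\nabla^kw|\leq Cr^{-n-k}$ for $0\leq k\leq3$.

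Let $h\in\Wo$ and $\lambda\geq1$. Convexity gives
$\lambda^{-1}\Omega\subset\Omega$, so $h(\lambda\,\cdot)\in\Wo$. By a change
of variables, $\|h(\lambda\,\cdot)\|\leq\lambda^{2-n/2}\|h\|$ in the norm of
$W_2^2(\RR^n)$, and also in that of $W_2^2(G)$, as $\lambda G\subset G$.
Take $h=u\,Dw$. Since $\int_1^\infty\lambda^{-1-n/2}\,d\lambda\leq1$, the
integral in \eqref{T} converges in $\Wo$, and in each of the two norms it is
bounded by $\|u\,Dw\|$.
\end{proof}

\begin{corollary}\label{global}
Let $\Omega$ be a convex domain with $O\in\po$. For all $u\in\Wo$ and
$\rho>0$,
\begin{equation}\label{key}
\rho^{-n-4}\int_{C_{\rho/2,2\rho}}u^2\,dx\leq
C\int\Delta u\;\Delta\bigl(wu+C_0Tu\bigr).
\end{equation}
\end{corollary}

\begin{proof}
After a rotation, $\Omega\subset\RR^n_+$. For $u\in C_0^\infty(\Omega)$ the
claim follows from Lemmas \ref{first} and \ref{second}, because
$\rho^{-n-4}\leq C\mu r^{-4}$ on $C_{\rho/2,2\rho}$. For fixed $\rho$, both
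sides of \eqref{key} are continuous on $\Wo$ by Lemma~\ref{admissible}.
\end{proof}

\section{Local estimates near a boundary point}

What remains is a standard localization. If $u\in\Wo$ is biharmonic in
$\Omega\cap B_4$, then by density
\begin{equation}\label{weak}
\int\Delta u\;\Delta(\zeta\phi)=0
\qquad\text{for all }\ \zeta\in C_0^\infty(B_4),\ \phi\in\Wo.
\end{equation}
We first recall Caccioppoli's inequality, with its proof.

\begin{lemma}\label{cacc}
If $u\in\Wo$ is biharmonic in $\Omega\cap B_4$, then
\[
\|u\|_{W_2^2(C_{2,3})}\leq C\,\|u\|_{L^2(C_{1,4})}.
\]
\end{lemma}

\begin{proof}
Fix $\zeta\in C_0^\infty(\{1<|x|<4\})$ with $\zeta=1$ on $C_{2,3}$. Put
$X=\|\zeta^2\Delta u\|_{L^2}$, $Y=\|\zeta\nabla u\|_{L^2}$ and
$K=\|u\|_{L^2(C_{1,4})}$. Expanding $\int\Delta u\,\Delta(\zeta^4u)=0$ gives
$X^2\leq CX(Y+K)$, while
\[
Y^2=-\int\zeta^2u\,\Delta u+\frac12\int u^2\Delta(\zeta^2)\leq KX+CK^2 .
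\]
Thus $X+Y\leq CK$. Finally,
$\|\nabla^2(\zeta^2u)\|_{L^2}=\|\Delta(\zeta^2u)\|_{L^2}\leq C(X+Y+K)$.
\end{proof}

\begin{theorem}\label{decay}
Let $\Omega$ be a convex domain, $Q\in\po$, and let $u\in\Wo$ be biharmonic
in $\Omega\cap B_4(Q)$. Then
\[
\rho^{-n-4}\int_{C_{\rho/2,2\rho}(Q)}u^2\,dx\leq C\int_{C_{1,4}(Q)}u^2\,dx
\qquad\text{for }\ 0<\rho<1.
\]
\end{theorem}

\begin{proof}
We may assume that $Q=O$. Fix $\eta\in C_0^\infty(B_3)$ with $\eta=1$ on
$B_2$, and let $\phi=w\eta u+C_0T(\eta u)\in\Wo$. Apply
Corollary~\ref{global} to $\eta u$ and subtract \eqref{weak} with
$\zeta=\eta$:
\[
\rho^{-n-4}\int_{C_{\rho/2,2\rho}}u^2\,dx\leq
C\int\bigl(\Delta(\eta u)\,\Delta\phi-\Delta u\,\Delta(\eta\phi)\bigr).
\]
The last integrand vanishes outside $C_{2,3}$, where $\eta$ is locally
constant. By \eqref{outer}, the right-hand side is therefore at most
\[
C\,\|u\|_{W_2^2(C_{2,3})}\|\phi\|_{W_2^2(G)}
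\leq C\,\|u\|_{W_2^2(C_{2,3})}\|\eta u\|_{W_2^2(G)}
\leq C\,\|u\|^2_{W_2^2(C_{2,3})}.
\]
Lemma~\ref{cacc} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By scaling, let $R=1$. Given $x\in B_{1/5}\cap\Omega$, let $Q$ be a nearest
point of $\po$ and $\rho=|x-Q|$. Then $\rho\leq|x|<1/5$ and $|Q|<2/5$, so
\[
B_{\rho/2}(x)\subset\Omega\cap C_{\rho/2,2\rho}(Q),\qquad
B_4(Q)\subset B_{10},\qquad C_{1,4}(Q)\subset C_{1/2,5}.
\]
By \eqref{interior} and Theorem~\ref{decay},
\[
|\nabla^2u(x)|^2\leq C\rho^{-n-4}\,\|u\|^2_{L^2(C_{\rho/2,2\rho}(Q))}
\leq C\,\|u\|^2_{L^2(C_{1/2,5}\cap\Omega)}.
\]
Since $|C_{1/2,5}\cap\Omega|\leq|B_5|$, this proves \eqref{bound}.

Now let $u$ be any solution of \eqref{problem}. Choose $R>0$ so that $10R$
is less than both $\operatorname{diam}(\Omega)$ and the distance from
$\operatorname{supp}f$ to $\po$. Applied at every boundary point,
\eqref{bound} bounds $\nabla^2u$ at distance less than $R/5$ from $\po$. The
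bound is uniform, since what we proved above is
$|\nabla^2u|^2\leq CR^{-n-4}\|u\|_{L^2(\Omega)}^2$. At the points of
$\Omega$ at distance at least $R/5$ from $\po\cup\operatorname{supp}f$, the
same bound follows from \eqref{interior}. The remaining points lie in a
compact subset of $\Omega$, where $u$ is smooth. Hence
$|\nabla^2u|\in L^\infty(\Omega)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ADN} S.\,Agmon, A.\,Douglis and L.\,Nirenberg, \emph{Estimates near
the boundary for solutions of elliptic partial differential equations
satisfying general boundary conditions. I}, Comm. Pure Appl. Math.
\textbf{12} (1959), 623--727.

\bibitem{Al} E.\,Almansi, \emph{Sull'integrazione dell'equazione
differenziale $\Delta^{2n}=0$}, Ann. Mat. Pura Appl. (3) \textbf{2} (1899),
1--51.

\bibitem{BM} A.\,Barton and S.\,Mayboroda, \emph{Higher-order elliptic
equations in non-smooth domains: a partial survey}, in: Harmonic Analysis,
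Partial Differential Equations, Complex Analysis, Banach Spaces, and
Operator Theory, Vol.~1, Springer, 2016.

\bibitem{KS} J.\,Kilty and Z.\,Shen, \emph{A bilinear estimate for
biharmonic functions in Lipschitz domains}, Math. Ann. \textbf{349} (2011),
367--394; arXiv:0906.0322.

\bibitem{KM} V.\,Kozlov and V.\,Maz'ya, \emph{Boundary behavior of solutions
to linear and nonlinear elliptic equations in plane convex domains}, Math.
Res. Lett. \textbf{8} (2001), 189--193.

\bibitem{KMR} V.\,Kozlov, V.\,Maz'ya and J.\,Rossmann, \emph{Spectral
Problems Associated with Corner Singularities of Solutions to Elliptic
Equations}, Math. Surveys Monogr. \textbf{85}, Amer. Math. Soc., 2001.

\bibitem{MM} S.\,Mayboroda and V.\,Maz'ya, \emph{Boundedness of the Hessian
of a biharmonic function in a convex domain}, Comm. Partial Differential
Equations \textbf{33} (2008), 1439--1454; arXiv:math/0611058.

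\bibitem{M} V.\,Maz'ya, \emph{Behaviour of solutions to the Dirichlet
problem for the biharmonic operator at a boundary point}, in: Equadiff IV,
Lecture Notes in Math. \textbf{703}, Springer, 1979, 250--262.

\bibitem{Shen} Z.\,Shen, \emph{On estimates of biharmonic functions on
Lipschitz and convex domains}, J. Geom. Anal. \textbf{16} (2006), 721--734;
arXiv:math/0510053.

\end{thebibliography}

\end{document}
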